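# On the optimal noise-agnostic limits on a stochastic background and their dependence on the constellation shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a triangular space interferometer can separate an isotropic stochastic gravitational wave background from test-mass and metrology noise when all spectra are unknown. For any static triangle we obtain the exact range of background levels compatible with the data. For LISA with identical links, this lowers the detection threshold of the null channel $\zeta$ by at least a factor 3/2 in power wherever that threshold exists, and by about 400 at 38 mHz. At low frequency we prove that a large loss is unavoidable for every acute triangle, and that it disappears for every obtuse one. With an opening angle of $120^\circ$ and a longest arm equal to LISA's, the threshold at 0.1 mHz falls from about 2000 to 3 times the LISA noise power. The test for an obtuse triangle also tolerates arbitrary noise correlations within each arm and bounded correlations on board each spacecraft.

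## I. Introduction

A stochastic gravitational wave background (SGWB) appears in the Laser Interferometer Space Antenna (LISA) [1] as an additional noise that cannot be switched off. It was proposed early on to separate it from the instrumental noise with a null channel of Time-Delay Interferometry (TDI), such as $\zeta$ [2–4].

Muratore, Hartwig, Vetrugno, Vitale and Weber [5] examined this proposal for six test-mass (TM) and six optical metrology system (OMS) noises, mutually uncorrelated and with arbitrary spectra. For equal arms of length $L$ they showed that the noise in the Michelson channel X obeys

$$S_X\le F S_\zeta,\qquad F=256\cos^4(\omega L/2)\cos^2(\omega L). \tag{1}$$

A violation of Eq. (1) reveals a SGWB. However, $\zeta$ suppresses TM noise, so at low frequency the bound exceeds the true noise by almost a factor 50 in amplitude. The criterion also becomes void above about 50 mHz.

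Other analyses gain sensitivity by restricting the spectra. Refs. [6,7] use the full cross-spectral matrix with known noise shapes. Refs. [8–12] describe the noise with splines, and Refs. [9,11] show that the result depends strongly on the noise prior. Correlations between the TMs on one spacecraft can bias the inferred background [13]. To our knowledge, Eq. (1) remains the best result that restricts neither the noise nor the signal spectrum.

In this paper we find the best possible bounds under the assumptions of Ref. [5], for a triangle of any shape. They improve on Eq. (1) throughout the LISA band. They also show that the low-frequency loss is caused by the angles of the constellation. In an obtuse triangle the background produces a cross-spectrum whose sign uncorrelated noise cannot reproduce. Inferring three noise levels from their pairwise differences is the classical three-cornered hat method [14]. What we add is the complete set of constraints for TDI and the way a SGWB violates them.

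Section II introduces the model, and Sec. III gives the idea in the long-wavelength limit. Section IV derives the optimal limits and applies them to LISA. Section V treats the low-frequency regime, correlated noise and finite observation time. All numerical values are evaluations of closed-form expressions.

## II. Noise model and TDI outputs

### A. Single-link measurements

We set the speed of light to one and consider a static, non-degenerate triangle. For $\{i,j,k\}=\{1,2,3\}$, arm $k$ joins spacecraft $i$ and $j$ and has length $L_k$. The interior angle at spacecraft $k$ is $\varphi_k$, and $L$ is the longest arm. We write

$$\theta_k=\omega L_k,\quad c_k=\cos\theta_k,\quad s_k=\sin\theta_k,\quad \theta=\omega L,$$

and exclude the isolated frequencies at which some $s_kc_k$ vanishes.

As in Ref. [5], the measurement received at $i$ from $j$ is

$$\eta_{ij}=e^{-\mathrm i\theta_k}p_j-p_i+x^g_{ij}+e^{-\mathrm i\theta_k}x^g_{ji}+x^m_{ij}+\eta^h_{ij}. \tag{2}$$

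Here $p_i$ is laser noise and $\eta^h_{ij}$ is the signal. The TM displacements $x^g_{ij}$ and OMS noises $x^m_{ij}$ have power spectral densities (PSDs) $g_{ij}$ and $m_{ij}$. Until Sec. V C these twelve noises are uncorrelated, and their PSDs are arbitrary non-negative functions of frequency.

We define

$$a_{ij}=\frac{\omega}{s_k}\left(e^{\mathrm i\theta_k}\eta_{ij}+\eta_{ji}\right), \tag{3}$$

$$X_1=a_{12}-a_{13},\qquad X_2=a_{23}-a_{21},\qquad X_3=a_{31}-a_{32}.$$

The map from the $\eta_{ij}$ to the $a_{ij}$ is invertible, and laser noise enters $a_{ij}$ only as $-2\mathrm i\omega p_i$. Every laser-free channel is therefore a linear combination of the three $X_i$, which are Michelson channels normalized to strain. Their sum $T=X_1+X_2+X_3$ is a null channel.

### B. Noise couplings

The secondary noise in $a_{ij}$ is

$$\frac{\omega}{s_k}\left(2c_kx^g_{ij}+2x^g_{ji}+e^{\mathrm i\theta_k}x^m_{ij}+x^m_{ji}\right).$$

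For cyclic $(i,j,k)$, set

$$N_k=4(g_{ij}+g_{ji})+m_{ij}+m_{ji},\qquad \Delta_k=m_{ij}-m_{ji},\qquad G_i=4(g_{ij}+g_{ik}). \tag{4}$$

The noise contribution to the spectral matrix $C_{ij}=\langle X_iX_j^*\rangle$ is then

$$C_{ij}=-\frac{\omega^2}{s_k^2}\left(c_kN_k+\mathrm i s_k\Delta_k\right),\qquad C_{ii}=\omega^2\left(\frac{N_j}{s_j^2}+\frac{N_k}{s_k^2}-G_i\right). \tag{5}$$

Equation (5) can be solved for $N_k$, $\Delta_k$ and $G_i$ for any Hermitian matrix $C$. We use it to define these nine quantities as linear functions of $C$, whether or not $C$ comes from noise.

### C. Gravitational wave response

Let $h_k(\sigma)$ be the strain projected on arm $k$, at distance $\sigma$ from spacecraft $i$. The one-way signals are

$$\eta^h_{ij}=\tfrac12\int_0^{L_k}e^{-\mathrm i\omega\sigma}h_k\,d\sigma,\qquad \eta^h_{ji}=\tfrac12\int_0^{L_k}e^{-\mathrm i\omega(L_k-\sigma)}h_k\,d\sigma.$$

Inserting them in Eq. (3) gives

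$$a^h_{ij}=\int_0^{L_k}w_k(\sigma)h_k(\sigma)\,d\sigma,\qquad w_k(\sigma)=\frac{\omega\cos\omega(L_k-\sigma)}{s_k}. \tag{6}$$

For $\theta_k\le\pi/2$ the weight $w_k$ is a probability density.

We consider an isotropic, unpolarized SGWB and let $S_h$ be the PSD of the strain projected on a fixed direction. This is a constant multiple of the usual convention. The measured matrix is

$$C=C^{\rm n}+S_hR,$$

where $C^{\rm n}$ is the noise matrix. Appendix A shows that the response matrix $R$ is real, and that at low frequency

$$R_{ii}=3\sin^2\varphi_i+O(\theta^2),\qquad R_{ij}=-3\sin\varphi_i\sin\varphi_j\cos\varphi_k+O(\theta^2). \tag{7}$$

## III. Preliminary discussion

At low frequency, Eq. (5) gives $\mathrm{Re}\,C^{\rm n}_{12}\simeq-N_3/L_3^2\le0$. The channels $X_1$ and $X_2$ share only arm 3, with opposite signs, so noise can only anticorrelate them.

By Eq. (7), the background also anticorrelates them if $\varphi_3<90^\circ$. In an acute triangle it therefore looks like additional noise in each arm, and only finite-arm effects can expose it.

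If $\varphi_3>90^\circ$, the background correlates $X_1$ and $X_2$ positively. No choice of the twelve PSDs can imitate this, and the effect survives as $\omega\to0$. The next two sections make these statements exact.

## IV. Optimal upper and lower limits

### A. Matrices that noise can produce

Consider the ten quantities

$$G_i,\qquad B_k=N_k-|\Delta_k|,\qquad H_i=B_j+B_k-G_i,\qquad M=\sum_kB_k-\sum_iG_i. \tag{8}$$

We claim that **a Hermitian matrix is a noise matrix if and only if all ten are non-negative.**

To prove this, put $u_{ij}=4g_{ij}$. Once the $u_{ij}$ are chosen, Eq. (4) fixes

$$m_{ij}+m_{ji}=N_k-u_{ij}-u_{ji},\qquad m_{ij}-m_{ji}=\Delta_k.$$

Both OMS spectra are non-negative exactly when $u_{ij}+u_{ji}\le B_k$. Hence $C$ is a noise matrix if and only if there are $u_{ij}\ge0$ with

$$u_{ij}+u_{ik}=G_i,\qquad u_{ij}+u_{ji}\le B_k.$$

This requires $G_i\ge0$ and $B_k\ge0$. It is then a transport problem, in which arm $k$ has a supply $B_k$ and can deliver it to its two spacecraft, whose demands are the $G_i$.

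By the supply–demand theorem [15], a solution exists if and only if the demand of every set of spacecraft is at most the total supply of the arms touching that set. Single spacecraft give $H_i\ge0$, and the set of all three gives $M\ge0$. A pair touches all three arms, so its condition follows from $M\ge0$. This proves the claim.

For a noise matrix, $M=2\sum_k\min(m_{ij},m_{ji})$. For any matrix, summing the entries of Eq. (5) gives two identities that we use below:

$$M+\sum_k|\Delta_k|=\frac{S_T}{\omega^2}-\sum_kN_k\tan^2\frac{\theta_k}{2},\qquad G_i=\sum_{k\ne i}\frac{N_k}{1+c_k}-\frac{\mathrm{Re}\langle X_iT^*\rangle}{\omega^2}. \tag{9}$$

### B. Limits on a SGWB

A background level $S\ge0$ is compatible with the data exactly when $C-SR$ is a noise matrix. Since $R$ is real, $\Delta_k(R)=0$. Each of the ten functions $\Phi$ in Eq. (8) therefore satisfies $\Phi(C-SR)=\Phi(C)-S\,\Phi(R)$.

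The compatible levels thus form the interval $[S_-,S_+]$, with

$$\boxed{\,S_-=\max\Big\{0,\ \max_{\Phi(R)<0}\frac{\Phi(C)}{\Phi(R)}\Big\},\qquad S_+=\min_{\Phi(R)>0}\frac{\Phi(C)}{\Phi(R)}.\,} \tag{10}$$

Both limits are computed from measured spectra. The best upper limit on the noise in $X_i$ is correspondingly $C_{ii}-S_-R_{ii}$.

We can claim a detection when $S_->0$. This happens exactly when $S_h$ exceeds

$$S_*=\min_{\Phi(R)<0}\frac{\Phi(C^{\rm n})}{|\Phi(R)|}, \tag{11}$$

with $S_*=\infty$ if no $\Phi(R)$ is negative.

No analysis of the TDI data can improve on this threshold. If $S_h\le S_*$ throughout a band, then $C$ is itself a noise matrix there. For stationary Gaussian noise and signal, the data in that band have exactly the distribution of some noise-only model. A test with false-alarm probability at most $\delta$ for all noise spectra then detects the background with probability at most $\delta$, however long the observation.

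### C. Comparison with the null channel in LISA

Take equal arms and drop the index on $c$ and $s$. The channels of Ref. [5] have PSDs

$$S_X=64s^6c^2\,C_{11}/\omega^2,\qquad S_\zeta=s^2S_T/\omega^2,$$

and $F=64(1+c)^2c^2$. Equations (5) and (9) give

$$\frac{FS_\zeta-S_X}{64s^6c^2}=\frac{M+\sum_k|\Delta_k|}{(1-c)^2}+\frac{N_1}{s^2}+G_1. \tag{12}$$

Equation (1) is thus a consequence of the ten conditions, and its detection threshold $S_*^\zeta$ is never below $S_*$.

To quantify the gain, suppose the true noises are identical, with $g_{ij}=g>0$, $m_{ij}=m>0$ and $N=8g+2m$. The analysis is not given this information.

By symmetry, $R$ has the form of Eq. (5) with identical effective spectra $g_h$ and $m_h$, which may be negative. A matrix of this form has $M=6m$ and $G_i=8g$, so it is a noise matrix exactly when both spectra are non-negative. The response of $T$ is non-negative, which by Eq. (9) means

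$$t\equiv m_h+2(1-c)g_h\ge0.$$

At most one of $m_h$ and $g_h$ is therefore negative, and

$$S_*=\begin{cases}m/|m_h|&\text{if }m_h<0,\\ g/|g_h|&\text{if }g_h<0,\\ \infty&\text{otherwise.}\end{cases} \tag{13}$$

For identical noises, the right-hand side of Eq. (12) equals $Am+A'g$, with

$$A=\frac{4(2+c)}{(1-c)s^2},\qquad A'=\frac{8(2-c^2)}{s^2}.$$

Hence $S_*^\zeta=(Am+A'g)/D$, provided that $D=-Am_h-A'g_h$ is positive. Eliminating either $g_h$ or $m_h$ in favor of $t$ gives

$$D=-\frac{4c\,m_h}{(1-c)^2}-\frac{A't}{2(1-c)}=\frac{8c\,g_h}{1-c}-At.$$

So $D>0$ forces $m_h<0$ when $c>0$, and $g_h<0$ when $c<0$. Dropping the terms in $t$, we obtain

$$\frac{S_*^\zeta}{S_*}\ge\frac{2+c}{c(1+c)}\ge\frac32\qquad(c>0), \tag{14a}$$

$$\frac{S_*^\zeta}{S_*}\ge\frac{2-c^2}{|c|(1+c)}+\frac{2+c}{2|c|s^2}\,\frac mg\ge4+\frac mg\qquad(c<0). \tag{14b}$$

The last step uses $|c|(1-|c|)\le1/4$ and $|c|s^2<1/2$.

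Table I evaluates the limits with the response given in Appendix B, for $L=2.5$ Gm and the nominal spectra used in Ref. [5]:

$$g=\frac{(3\ \mathrm{fm\,s^{-2}})^2}{\omega^4\ \mathrm{Hz}}\Big[1+\Big(\frac{0.4\,\rm mHz}{f}\Big)^2\Big]\Big[1+\Big(\frac{f}{8\,\rm mHz}\Big)^4\Big],$$

$$m=\frac{(15\ \rm pm)^2}{\rm Hz}\Big[1+\Big(\frac{2\,\rm mHz}{f}\Big)^4\Big].$$

Entries are in units of the sensitivity of LISA's X channel, $S_n=C^{\rm n}_{11}/R_{11}$, which tends to $8N/(9L^2)$ at low frequency.

**Table I.** Limits in power, in units of $S_n$, for perfectly averaged spectra. The fourth column is the upper limit when no background is present; the corresponding limit of Ref. [5] is 1. The last column is the bound (18) for the obtuse triangle of Sec. V B.

| $f$ (mHz) | $S_*^\zeta$, LISA [5] | $S_*$, LISA | $S_+$, LISA | bound on $S_*$, $120^\circ$ |
|---|---|---|---|---|
| 0.1 | 2000 | 1300 | 0.99 | 3.0 |
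| 1 | 270 | 180 | 0.87 | 3.0 |
| 3 | 120 | 76 | 0.52 | 3.0 |
| 19.1 | 5.5 | 1.8 | 0.011 | 2.5 |
| 38.2 | 1.4 | 0.0033 | 0.18 | – |
| 57.3 | $\infty$ | 0.037 | 0.0009 | – |
| 76.3 | $\infty$ | $\infty$ | 0.20 | – |
| 95.4 | $\infty$ | 0.013 | 0.49 | – |

Where $g_h<0$, the threshold is set by the TM noise alone, although OMS noise dominates the data. Detection is also possible beyond 50 mHz, though not at every frequency. At 76 mHz both effective spectra are positive, and noise can imitate a background of any strength.

## V. Low-frequency limits and the shape of the constellation

Let $\mathcal A$ be the area of the triangle, and define

$$\nu_k=3L_k^2\sin\varphi_i\sin\varphi_j\cos\varphi_k=3\mathcal A\sin2\varphi_k.$$

Appendix A shows that $\langle X_iT^*\rangle=O(\theta^4)$ and $S_T=O(\theta^6)$ for a unit background. Equations (5), (7) and (9) then give

$$\begin{aligned}B_k(R)&=\nu_k+O(\theta^2L^2),\\ G_i(R),\ H_i(R)&=\tfrac12(\nu_j+\nu_k)+O(\theta^2L^2),\\ M(R)&=-\tfrac14\omega^2\sum_kL_k^2\nu_k+O(\theta^4L^2).\end{aligned} \tag{15}$$

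The remainders depend only on the geometry.

### A. Acute triangles

If all angles are acute, every $\nu_k$ is positive. For small $\theta$, the only negative $\Phi(R)$ is then $M(R)$, and Eq. (11) becomes

$$S_*=\frac{8\sum_k\min(m_{ij},m_{ji})}{\omega^2\sum_kL_k^2\nu_k}\left[1+O(\theta^2)\right]. \tag{16}$$

For LISA with identical noises, $S_*/S_n\simeq8m/(\theta^2N)$. The factor $\theta^{-2}$ found for $\zeta$ in Ref. [5] is therefore unavoidable for every acute triangle and every analysis. The threshold depends only on the quieter of the two links in each arm.

### B. Obtuse triangles

Now let $\varphi_3>90^\circ$, so that $L_3=L$, and take $\theta<\pi/2$. Appendix A gives

$$R_{12}\ge3\sin\varphi_1\sin\varphi_2|\cos\varphi_3|-\tfrac57\theta^2.$$

Wherever $R_{12}>0$ we have $B_3(R)<0$. For arbitrary noise spectra, Eq. (11) then yields

$$\boxed{\,S_*\le\frac{\omega^2\cos\theta}{\sin^2\theta}\,\frac{N_3}{R_{12}}=\frac{N_3}{|\nu_3|}\left[1+O(\theta^2)\right].\,} \tag{17}$$

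The factor $\theta^{-2}$ is gone, and only the noise of the long arm enters.

To find the best shape, put $x=|\cos\varphi_3|$. Then

$$\frac{|\nu_3|}{L^2}=\frac32\left[\cos(\varphi_1-\varphi_2)-x\right]x\le\frac32(1-x)x\le\frac38,$$

with equality only for the angles $30^\circ$, $30^\circ$, $120^\circ$.

This shape also optimizes the exact threshold. Take identical noises with a fixed ratio $0<m/g\le4$, so that TM noise dominates X, and let $\theta\to0$.

- For an acute or right triangle, every negative $\Phi(R)$ is $O(\theta^2L^2)$, so $L^2S_*/N$ diverges.
- For an obtuse triangle, the only other negative values of order $L^2$ are those of $G_i$ and $H_i$ with $i=1,2$. They are smaller in modulus than $|\nu_3|/2$, while $G_i(C^{\rm n})$ and $H_i(C^{\rm n})$ are at least $N/2$. Hence $S_*/N\to1/|\nu_3|$.

For the $120^\circ$ triangle, Appendix A proves the stronger estimate $R_{12}\ge(3-\theta^2)/8$. Thus

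$$S_*\le\frac{8N_3}{3L^2}\,\frac{3\theta^2\cos\theta}{(3-\theta^2)\sin^2\theta},\qquad0<\theta<\frac\pi2. \tag{18}$$

For $L=2.5$ Gm this covers all frequencies below 30 mHz, and it tends to $3S_n$ at low frequency. Relative to Ref. [5], the threshold improves by factors of about 660, 90 and 40 in power at 0.1, 1 and 3 mHz.

### C. A noise monitor that tolerates correlations

Define $U=X_1-X_2$ and $V=X_1+X_2$. Since $V=T-X_3$, at low frequency $V$ is the Michelson channel of the obtuse vertex, up to sign.

We now allow arbitrary correlations among the noises of one arm, and require only that different arms be uncorrelated. Noise from arm $k$ does not enter $X_k$. Noise from arm 3 therefore has $V=T$, and noise from arm 1 or 2 has $|V|=|U|$. In each case $|V|^2\le|U|^2+|T|^2$. Adding the three contributions gives

$$\boxed{\,S_V^{\rm n}\le S_U^{\rm n}+S_T^{\rm n}.\,} \tag{19}$$

This is a simple instance of the covariance constraints known for networks of independent sources [16].

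The proof uses only which arms enter which channel. Equation (19) therefore also holds for the variances, at each time, of second-generation Michelson channels with flexing arms and any linear filtering. It needs neither stationarity nor Gaussianity, provided laser noise has been removed.

For the $120^\circ$ triangle with identical noises at low frequency,

$$S_V^{\rm n}=6N/L^2,\qquad S_U^{\rm n}=10N/L^2,$$

and $S_T^{\rm n}$ is smaller by $O(\theta^2)$. The monitor exceeds the true noise by $\sqrt{5/3}\approx1.3$ in amplitude, compared with about 45 for Eq. (1) at 0.1 mHz. The background responses are $R_{VV}=9/4$ and $R_{UU}=3/4$. Equation (19) is thus violated for $S_h>8N/(3L^2)$, the same threshold as before.

We can also add noise that is correlated between the two optical assemblies of each spacecraft. Suppose that

$$|\langle\xi\xi'^*\rangle|\le\kappa\sqrt{S_\xi S_{\xi'}},\qquad\kappa<1,$$

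for all linear combinations $\xi$ and $\xi'$ of these noises in the two assemblies. Since $2|\langle\xi\xi'^*\rangle|\le\kappa(S_\xi+S_{\xi'})$, the PSD of any channel lies between $1-\kappa$ and $1+\kappa$ times its value without these correlations. Equation (19) becomes

$$S_V^{\rm n}\le\frac{1+\kappa}{1-\kappa}\left(S_U^{\rm n}+S_T^{\rm n}\right). \tag{20}$$

For an obtuse isosceles triangle, Eq. (7) gives $R_{VV}/R_{UU}\to(1+x)/(1-x)$. At low frequency, a sufficiently strong background therefore violates Eq. (20) whenever

$$\kappa<|\cos\varphi_3|.$$

For the $120^\circ$ triangle with the identical noises above, guarding against a coherence $\kappa<1/2$ raises the threshold to

$$\frac{8N}{3L^2}\,\frac{1+4\kappa}{1-2\kappa}.$$

### D. Finite observation time and cost

We return to the model of Sec. II, with $\theta<\pi/2$. Consider $n$ independent circular Gaussian Fourier samples, each of which may have its own noise spectra.

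For one sample, $|V|^2-|U|^2$ is distributed as $\lambda_+E_1-\lambda_-E_2$. Here $E_1$ and $E_2$ are independent unit exponential variables, $\lambda_\pm\ge0$, and $\lambda_+-\lambda_-=4\,\mathrm{Re}\,C_{12}$. For noise alone $\lambda_+\le\lambda_-$, so $|V|>|U|$ has probability at most $1/2$.

We claim a detection if the fraction of samples with $|V|>|U|$ exceeds

$$\frac12+\sqrt{\frac{\ln(1/\delta)}{2n}}.$$

By Hoeffding's inequality [17], the false-alarm probability is at most $\delta$, however the noise varies between samples.

For the $120^\circ$ triangle with identical noises, $U$ and $V$ are uncorrelated, so $|V|>|U|$ has probability $S_V/(S_U+S_V)$. In the low-frequency limit this is $9/16$ for a background at twice the threshold. The same inequality then gives a detection probability of at least $1-\delta$ once $n\ge512\ln(1/\delta)$. For $\delta=10^{-3}$ this is about 3500 samples, or slightly more than one year of data in a band 0.1 mHz wide.

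The obtuse shape costs sensitivity to resolvable sources. At low frequency, the sky-averaged squared signal-to-noise ratio is proportional to $R_{UU}/S^{\rm n}_U+R_{VV}/S^{\rm n}_V$. This equals $9L^2/(4N)$ for the equilateral triangle and $9L^2/(20N)$ for the obtuse one, a loss of $\sqrt5$ in amplitude. If instead the two short arms measure 2.5 Gm and the link noises are unchanged, the loss is 1.3 and the threshold equals $S_n$.

## VI. Conclusion

Equation (10) gives the exact limits that a static triangle can place on an isotropic SGWB when the twelve noise spectra are unknown. For LISA it improves on the null-channel criterion of Ref. [5] and extends detection to frequencies at which that criterion is void. At the lowest frequencies the gain for identical links is only 3/2, and Eq. (16) shows that no analysis under these assumptions can do better.

An obtuse constellation removes this limitation. The $120^\circ$ triangle detects a background at three times the LISA noise power, with no information on the spectra and with a margin against correlated noise. It is obtained by moving one LISA spacecraft to the centroid of the formation. To first order, any figure in the LISA plane can rotate rigidly on heliocentric orbits [18], but we have not studied its flexing or payload. This result concerns future missions, since the geometry of LISA is fixed.

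Our optimality statements assume static arms, an isotropic background and the TDI channels as the only data. Auxiliary sensors or prior knowledge of the spectra can lower the thresholds. The smallest entries of Table I would also require long averaging and accurately uncorrelated OMS noises. The noise inequalities (19) and (20) involve no assumption on the signal, so they can also be used for anisotropic backgrounds.

## Appendix A: Estimates of the response

Let $e^P_k$ be the projection on arm $k$ of the polarization tensor $P=+,\times$ of a wave with direction $\hat q$, and let $\mu_k$ be the cosine between $\hat q$ and the arm. Then $\sum_P(e^P_k)^2=(1-\mu_k^2)^2$, whose sky average is $8/15$.

Strains at points separated by $\mathbf d$ have cross-spectrum $S_h\Gamma_{kl}(\mathbf d)$, with

$$\Gamma_{kl}(\mathbf d)=\frac{15}{8}\int\frac{d\Omega}{4\pi}\sum_Pe^P_ke^P_l\cos(\omega\,\hat q\cdot\mathbf d).$$

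The sine term is absent because the polarization sum is even in $\hat q$. Since the weights in Eq. (6) are real, $R$ is real.

At one point, the strain is an isotropic random symmetric traceless tensor. Hence $\Gamma_{kl}(0)=1-\frac32\sin^2\varphi$ for arms meeting at an angle $\varphi$. This gives the leading terms $R_{ii}=3\sin^2\varphi_i$ and $R_{ij}=(R_{kk}-R_{ii}-R_{jj})/2$, which are those of Eq. (7).

For the remainders we use $1-\cos y\le y^2/2$, the inequality $2|e^P_ke^P_l|\le(e^P_k)^2+(e^P_l)^2$, and

$$\frac{15}{8}\int\frac{d\Omega}{4\pi}(1-\mu_k^2)^2(\hat q\cdot\mathbf d)^2=\frac{d^2+2d_{\perp k}^2}{7},$$

where $d_{\perp k}$ is the component of $\mathbf d$ perpendicular to arm $k$. These give

$$|\Gamma_{kl}(\mathbf d)-\Gamma_{kl}(0)|\le\frac{\omega^2}{14}\left(d^2+d_{\perp k}^2+d_{\perp l}^2\right). \tag{A1}$$

Within the triangle, this is at most $3\theta^2/14$ for different arms and $\theta^2/14$ for the same arm. For a unit background,

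$$R_{12}=\langle a_{12}a_{23}^*\rangle+\langle a_{13}a_{21}^*\rangle-\langle a_{13}a_{23}^*\rangle-\langle a_{12}a_{21}^*\rangle. \tag{A2}$$

For $\theta\le\pi/2$, each term is an average of $\Gamma$ over probability densities. Thus $R_{12}$ differs from its zero-frequency value by at most $5\theta^2/7$. The other entries are bounded in the same way.

**Null channel.** Arm $k$ enters $T$ with the weight

$$w_k(\sigma)-w_k(L_k-\sigma)=\frac{\omega\sin\omega(\sigma-L_k/2)}{\cos(\theta_k/2)}.$$

This weight has zero integral, and its modulus has integral $O(\theta^2)$. In any correlation involving $T$ we may therefore replace $\Gamma(\mathbf d)$ by $\Gamma(\mathbf d)-\Gamma(0)$. Equation (A1) then gives $\langle X_iT^*\rangle=O(\theta^4)$ and $S_T=O(\theta^6)$.

**The $120^\circ$ triangle.** At zero frequency, Eq. (A2) reads $\frac58+\frac58+\frac18-1=\frac38$. The last correlation in Eq. (A2) never exceeds 1, so its change can only increase $R_{12}$.

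For two points at distances $\sigma$ and $\sigma'$ from a common vertex of angle $\varphi$, the bracket in Eq. (A1) is

$$(\sigma^2+\sigma'^2)(1+\sin^2\varphi)-2\sigma\sigma'\cos\varphi.$$

The short arms have length $L/\sqrt3$. The uniform average of this expression is $11L^2/36$ for the long arm paired with a short one, and $17L^2/36$ for the two short arms.

For $\theta\le\pi/2$ we have $L_kw_k\le\theta_k/\sin\theta_k$. This is at most 1.571 on the long arm and 1.152 on the short ones. Hence

$$R_{12}\ge\frac38-\frac{\theta^2}{14}\left[2(1.571)(1.152)\frac{11}{36}+(1.152)^2\frac{17}{36}\right]\ge\frac{3-\theta^2}{8}.$$

## Appendix B: Equal-arm response

The equal-arm link correlations are known in closed form [19,20]. In units of $15S_h/(8\omega^2)$, they are:

- $f_1/2$ for a link with itself;
- $f_2$ for the two links of one arm;
- $f_5/4$ for two links with the same receiver or the same emitter;
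- $\frac34e^{-\mathrm i\theta}(f_3-\mathrm if_4)$ for $\langle\eta_{ij}\eta_{jk}^*\rangle$.

The five functions are

$$f_1=\frac43-\frac2{\theta^2}+\frac{\sin2\theta}{\theta^3},\qquad f_2=\frac{\sin\theta-\theta\cos\theta}{\theta^3}-\frac{\cos\theta}3,$$

$$\begin{aligned}f_3={}&\ln\frac43-\frac5{18}+\frac{-5\sin\theta+8\sin2\theta-3\sin3\theta}{8\theta}-\frac{4+9\cos\theta+12\cos2\theta+\cos3\theta}{24\theta^2}\\&+\frac{-5\sin\theta+8\sin2\theta+5\sin3\theta}{24\theta^3}+\mathrm{Ci}\,3\theta-2\,\mathrm{Ci}\,2\theta+\mathrm{Ci}\,\theta,\end{aligned}$$

$$\begin{aligned}f_4={}&\frac{-5\cos\theta+8\cos2\theta-3\cos3\theta}{8\theta}+\frac{9\sin\theta+12\sin2\theta+\sin3\theta}{24\theta^2}\\&-\frac{8+5\cos\theta-8\cos2\theta-5\cos3\theta}{24\theta^3}+2\,\mathrm{Si}\,2\theta-\mathrm{Si}\,3\theta-\mathrm{Si}\,\theta,\end{aligned}$$

$$\begin{aligned}f_5={}&\frac76-\ln4+\frac{11\sin\theta-4\sin2\theta}{4\theta}-\frac{10+5\cos\theta-2\cos2\theta}{4\theta^2}\\&+\frac{5\sin\theta+4\sin2\theta}{4\theta^3}+2\,\mathrm{Ci}\,2\theta-2\,\mathrm{Ci}\,\theta.\end{aligned}$$

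Matching the responses of $X_1$ and $T$ to Eq. (5) gives

$$m_h+2(1+c^2)g_h=\frac{15\,\mathcal P}{32\omega^2},\qquad m_h+2(1-c)g_h=\frac{15\,\mathcal Q}{16\omega^2},$$

where

$$\mathcal P=2f_1+4cf_2-f_5-3(f_3\cos2\theta-f_4\sin2\theta),$$

$$\mathcal Q=f_1-2f_2-f_5+3(cf_3-sf_4).$$

In the first three rows of Table I, $\mathcal P\simeq6s^2/5$ and $\mathcal Q$ is negligible. The other five rows use the following values.

| $\theta$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\mathcal P$ | 0.8499 | 1.0712 | 0.5850 | 2.0243 | 2.7277 |
| $\mathcal Q$ | 0.0009 | 0.0450 | 0.3330 | 1.0263 | 1.8265 |
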